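\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\DeclareMathOperator{\re}{Re}

\title[A short proof of the Greni\'e--Molteni bound]{A short proof of the Greni\'e--Molteni bound for generators of the class group, without exceptional fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Under GRH, the class group of every number field of degree $n\ge2$ and absolute discriminant $\Delta$ is generated by the prime ideals of norm at most $(4-\frac1{2n})\log^2\Delta$. Greni\'e and Molteni proved this outside a range of discriminants in degrees $2$, $3$ and $4$. We give a short proof that covers all fields. The discriminant cancels from the argument, leaving an inequality in $n$ alone which need only be checked at $n=2$ and $n=3$.
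\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field of degree $n\ge 2$ with $r_1$ real embeddings. Let $\Delta$ be the absolute value of its discriminant, and put $\ell=\log\Delta$. By GRH we mean the Riemann hypothesis for $\zeta(s)$ and for the $L$-functions of all characters of the class group $\Cl$, including $\zeta_K$.

Under GRH, Bach \cite{Bach} proved that $\Cl$ is generated by the prime ideals of norm at most $12\ell^2$, and that $(4+o(1))\ell^2$ suffices as $\Delta\to\infty$. Greni\'e and Molteni \cite{GM1}, building on \cite{BDF}, replaced $12$ by $4.01$. In \cite[Theorem~1]{GM2} they obtained the bound $(4-\frac1{2n})\ell^2$, except when
\[
n=2,\ 63<\ell<12184;\qquad n=3,\ 353<\ell<18455;\qquad n=4,\ 833<\ell<27911 .
\]
In those ranges they obtained $(4-\frac1{2n}+\frac1{2n^2})\ell^2$. To our knowledge these are the best previous bounds of this form. We prove the following.

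\begin{theorem}\label{main}
Assume GRH. For every number field of degree $n\ge2$, the class group is generated by the prime ideals of norm at most $\bigl(4-\frac1{2n}\bigr)\log^2\Delta$.
\end{theorem}

The same proof removes the exceptional ranges from their companion result \cite[Theorem~3]{GM2}.

\begin{theorem}\label{squares}
Assume GRH. For every number field of degree $n\ge2$, the prime ideals of norm at most $\bigl(4-\frac2{3n}\bigr)\log^2\Delta$ generate a subgroup of $\Cl$ containing all squares. In particular they generate $\Cl$ if the class number is odd.
\end{theorem}

Together these imply Theorems 1--4 of \cite{GM2}.

\subsection*{What is simpler}
The proof in \cite{GM2} uses Schoenfeld's explicit prime number theorem, the zeros of $\zeta$ up to height $1500$, Odlyzko's discriminant tables, and a theorem of \cite{GM1} for small discriminants. It verifies a transcendental inequality over ranges of $\Delta$ for each $n\le 8$, and has a separate argument for $n\ge9$. None of this is needed here. We use only the explicit formula, Minkowski's bound, and the closed form of $\sum|\rho|^{-2}$ for $\zeta$.

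\subsection*{What is borrowed and what is new}
The use of a convolution square in the explicit formula, and of a cutoff in its factor, comes from \cite{BDF,GM1}. From \cite{GM2} we take the idea of letting the test function extend beyond the norm bound and comparing the extra prime ideals with rational primes. The use of small primes in low degree, and of the pair $\chi,\chi^2$ for Theorem~\ref{squares}, is also found there. Related optimizations for Dirichlet characters appear in \cite{LLS,CMQR}.

The new ingredient is the function $f$ in \eqref{f}, which ends in a power tail instead of a jump. Here is the motivation, which the proof does not rely on. To first order in $1/n$, a jump gives exactly the constant $4-\frac1{2n}$, which leaves almost no room for error terms. The tail gives $4-\frac3{4n}$. We spend the surplus on cutoffs that depend only on $n$. Then no error term depends on $\Delta$.

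\section{Three classical facts}

Write $\hat h(s)=\int_0^\infty h(v)v^{s-1}\,dv$ and $h^\sharp(v)=\frac12\bigl(h(v)+v^{-1}h(1/v)\bigr)$. By a \emph{test function} we mean a continuous real function $h(v)=O(\min(v,v^{-2}))$ on $(0,\infty)$ made of finitely many pieces, each a linear combination of functions $v^a$ and $v^a\log v$. Let $\Lambda_K(\fa)=\log \N\mathfrak p$ if $\fa$ is a positive power of a prime ideal $\mathfrak p$, and $\Lambda_K(\fa)=0$ otherwise. Put $\Lambda=\Lambda_{\mathbb Q}$.

\subsection*{The explicit formula}
Assume GRH. Let $h$ be a test function and $\chi$ a character of $\Cl$. Put $\delta_\chi=1$ if $\chi$ is trivial and $\delta_\chi=0$ otherwise. Then
\begin{equation}\label{EF}
\re\sum_\rho \hat h(\rho)=\delta_\chi\bigl(\hat h(0)+\hat h(1)\bigr)-2\sum_{\fa}\Lambda_K(\fa)\,\re\chi(\fa)\,h^\sharp(\N\fa)+A(h^\sharp),
\end{equation}
where $\rho$ runs over the nontrivial zeros of $L(s,\chi)$ with multiplicity, and
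\[
A(g)=g(1)(\ell-cn)+n\int_1^\infty\frac{g(1)/v-g(v)}{v-1}\,dv-r_1\int_1^\infty\frac{g(v)}{v+1}\,dv ,
\qquad c=\gamma+\log2\pi=2.415\ldots
\]
Note that $A$ does not depend on $\chi$. The formula also holds for $K=\mathbb Q$.

This is the formula of Weil \cite[Ch.~XVII]{Lang} in Poitou's form \cite{Poitou}; see also \cite[\S2]{BDF}. It is usually stated for the even function $F(x)=e^{x/2}h^\sharp(e^x)$, with last term
\[
F(0)\bigl(\ell-(\gamma+\log8\pi)n\bigr)+n\int_0^\infty\frac{F(0)-F(x)}{2\sinh(x/2)}\,dx-r_1\int_0^\infty\frac{F(x)}{2\cosh(x/2)}\,dx .
\]
This equals $A(h^\sharp)$, by the substitution $v=e^x$ and the identity $\int_1^\infty\frac{v^{-1/2}-v^{-1}}{v-1}\,dv=\log4$. Our test functions satisfy the usual hypotheses: $F$ is continuous, $(F(0)-F(x))/x$ has bounded variation, and $F(x)e^{(1/2+\varepsilon)|x|}$ is integrable and of bounded variation for small $\varepsilon>0$. The sum over zeros converges absolutely, since $\hat h(\rho)=O(|\rho|^{-2})$.

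\subsection*{The zeros of $\zeta$}
Under RH the nontrivial zeros of $\zeta$ satisfy \cite[Ch.~12]{Dav}
\begin{equation}\label{zeta}
\sum_\rho|\rho|^{-2}=2+\gamma-\log4\pi<0.0462 .
\end{equation}

\subsection*{Minkowski's bound}
Every ideal class contains an integral ideal $\fb$ with $\N\fb\le(4/\pi)^{n/2}\,n!\,n^{-n}\sqrt\Delta$ \cite[Ch.~V]{Lang}. Since $n!\,n^{-n}\le2^{1-n}$, this ideal satisfies
\begin{equation}\label{mink}
\ell\ge n\log\pi+2\log(\N\fb/2).
\end{equation}

\section{Proof of Theorem~\ref{main}}\label{proof}

Put
\[
q=8n,\qquad T=4\Bigl(1-\frac1q\Bigr)\ell^2,\qquad \eta=\frac1{8q},\qquad \alpha=\frac q{q-1},\qquad \beta=\frac{2q}{2q-1}.
\]
Suppose that the prime ideals of norm at most $T$ do not generate $\Cl$. Then there is a nontrivial character $\chi$ of $\Cl$ with $\chi(\fa)=1$ for all integral ideals of norm at most $T$.

We first note that $T$ is not small. Choose $\fb$ in \eqref{mink} with $\chi(\fb)\neq1$. Since $\N\fb\ge2$, we get $\ell\ge2\log\pi$, so $T>3.6\,\ell^2>18$. Hence $\N\fb>18$, and \eqref{mink} now gives $\ell^2\ge 8n\log\pi\log9>20n$. Thus
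\begin{equation}\label{Tbig}
T>72n>1/\eta .
\end{equation}

Define
\begin{equation}\label{f}
f(u)=\begin{cases}0,&0<u<\eta,\\ 1,&\eta\le u\le1,\\ u^{-q},&u>1,\end{cases}
\qquad\quad
\begin{aligned}
\lambda&=\hat f(0)=\log(8q)+1/q,\\
\mu&=\hat f(1)=\alpha-\eta ,
\end{aligned}
\end{equation}
and form the two nonnegative test functions
\[
k(v)=\int_0^\infty f(u)f(v/u)\,\frac{du}u,\qquad g(v)=\int_0^\infty f(u)f(uv)\,du .
\]
They satisfy
\[
\hat k(s)=\hat f(s)^2,\qquad \hat g(s)=\hat f(s)\hat f(1-s),\qquad g^\sharp=g,\qquad g(1)=\beta-\eta>1.
\]
We shall find incompatible upper and lower bounds for
\[
Z=\sum_\rho|\hat f(\rho)|^2,
\]
where $\rho$ runs over the nontrivial zeros of the product $\zeta_K(s)L(s,\chi)$.

\subsection*{Step 1: adding the explicit formulas}
For $v\ge1$ and $u\ge\eta$ we have $1\ge f(u)\ge f(uv)$. Therefore
\begin{equation}\label{glow}
g(v)\ge\frac1v\int_{\eta v}^\infty f(u)^2\,du\ge\frac{g(1)-\eta(v-1)}v=\frac\beta v-\eta\qquad(v\ge1).
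\end{equation}
Using this for $v\le\beta/\eta$, and $g\ge0$ for larger $v$, we obtain
\[
\int_1^\infty\frac{g(1)/v-g(v)}{v-1}\,dv\le\int_1^{\beta/\eta}\frac{\eta\,dv}v+\int_{\beta/\eta}^\infty\frac{g(1)\,dv}{(v-1)^2}
=\eta\log\frac\beta\eta+\eta\le\eta(\lambda+1),
\]
because $\log\beta\le1/q$. Hence $A(g)\le g(1)\ell-cn+n\eta(\lambda+1)$.

Add the formulas \eqref{EF} for $\zeta_K$ and $L(s,\chi)$, with $h=g$. By GRH the left side is $Z$. The factor $1+\re\chi(\fa)$ is nonnegative, and it equals $2$ when $\N\fa\le T$. So
\begin{equation}\label{upper}
\frac Z2\le g(1)\ell-cn+\lambda\mu+n\eta(\lambda+1)-2P,
\qquad\text{where }P=\sum_{\N\fa\le T}\Lambda_K(\fa)g(\N\fa)\ge0 .
\end{equation}

\subsection*{Step 2: subtracting them}
For $v\ge1$, splitting the integral for $k$ at $u=1$ and $u=v$ gives $k(v)\le(2/q+\log v)v^{-q}$. We extend this majorant to a nonnegative test function:
\[
w(v)=\begin{cases}(2/q+\log v)\,v^{-q},&v\ge1,\\ \max(0,\,2/q+4\log v),&v\le1.\end{cases}
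\]

Take $h(v)=k(v/T)$, so that $\hat h(s)=T^s\hat f(s)^2$. Subtract \eqref{EF} for $L(s,\chi)$ from \eqref{EF} for $\zeta_K$. The terms $A(h^\sharp)$ cancel, and so do the ideals of norm at most $T$. Since $k$ vanishes on $(0,\eta^2]$, \eqref{Tbig} shows that $2h^\sharp(v)=k(v/T)$ for $v>T$. Consequently
\[
\sqrt T\,Z\ge T\mu^2+\lambda^2-\sum_{\N\fa>T}\Lambda_K(\fa)\bigl(1-\re\chi(\fa)\bigr)k(\N\fa/T).
\]
We have $1-\re\chi\le2$. Also $\sum_{\N\fa=m}\Lambda_K(\fa)\le n\Lambda(m)$, because $\sum_{\mathfrak p\mid p}\log\N\mathfrak p\le n\log p$ for each prime $p$. Since $2n=q/4$, it follows that
\begin{equation}\label{diff}
\sqrt T\,Z\ge T\mu^2-\frac q4\sum_{m\ge1}\Lambda(m)\,w(m/T).
\end{equation}

\subsection*{Step 3: the rational primes}
The derivative of $x\mapsto w(e^x)$ jumps by $4$ at $x=-1/(2q)$ and by $-5$ at $x=0$. For $x>0$ the second derivative is $q^2xe^{-qx}$. Two integrations by parts therefore give
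\begin{equation}\label{what}
s^2\hat w(s)=4e^{-s/(2q)}-5+\frac{q^2}{(q-s)^2}.
\end{equation}
As $q\ge12$, this has modulus at most $9+(24/23)^2<10.1$ on the line $\re s=\frac12$.

Apply \eqref{EF} to the field $\mathbb Q$ with $h(v)=w(v/T)$. This function vanishes on $(0,1]$, so $h^\sharp=h/2$ on $[1,\infty)$, and
\[
A(h^\sharp)=-\int_1^\infty\frac{v\,h(v)}{v^2-1}\,dv\le-\hat h(0).
\]
By \eqref{zeta} and $10.1\cdot0.0462<0.47$, we get $\sum_m\Lambda(m)w(m/T)\le T\hat w(1)+0.47\sqrt T$. So \eqref{diff} becomes
\begin{equation}\label{almost}
Z\ge\sqrt T\Bigl(\mu^2-\frac q4\hat w(1)\Bigr)-0.47\,\frac q4 .
\end{equation}

Put $b=1/(q-1)$, so that $qb=1+b$, $\mu=1+b-\eta$ and $\eta<b/8$. By \eqref{what} and the inequality $e^{-x}\le1-x+x^2/2$ for $x\ge0$,
\[
\frac q4\hat w(1)\le\frac q4\Bigl(2b+b^2-\frac2q+\frac1{2q^2}\Bigr)=\Bigl(\frac{3b}4+\eta\Bigr)+\frac{b^2}4\le(b-\eta)+(b-\eta)^2=\mu^2-\mu .
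\]
The coefficient of $\sqrt T$ in \eqref{almost} is thus at least $\mu$. Next, $\sqrt T=2\ell/\sqrt\alpha$ and $\beta^2=4q^2/(4q^2-4q+1)<\alpha$, so
\[
\sqrt T\,\mu=2\ell\bigl(\sqrt\alpha-\eta/\sqrt\alpha\bigr)\ge2\ell(\beta-\eta)=2g(1)\ell .
\]
We conclude that
\begin{equation}\label{lower}
\frac Z2\ge g(1)\ell-0.47\,\frac q8 .
\end{equation}

\subsection*{Step 4: the contradiction}
The discriminant cancels between \eqref{upper} and \eqref{lower}. With $q=8n$, what remains implies
\begin{equation}\label{final}
1.94\,n+2P\le\lambda\mu+\frac{\lambda+1}{64}.
\end{equation}

For $n=3$ we have $\lambda<5.3$ and $\mu<1.04$. The right side is then less than $5.62$, while $1.94n=5.82$. Since $\lambda/n$ and $\mu$ decrease with $n$, so does the right side divided by $n$. Hence \eqref{final} is false for every $n\ge3$.

For $n=2$ we have $\lambda<4.92$ and $\mu<1.06$, so the right side is less than $5.31$. For a prime $p\le7$, the divisors $\fa$ of $p\mathcal O_K$ have norm at most $p^2<T$, and their weights $\Lambda_K(\fa)$ add up to $2\log p$. So \eqref{glow}, with $\beta=32/31$ and $\eta=1/128$, gives
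\begin{equation}\label{small}
P\ge2\sum_{p\le7}\Bigl(\frac{\beta}{p^2}-\eta\Bigr)\log p\ \ge\ 2\,(0.3994\,\beta-5.35\,\eta)>0.74 .
\end{equation}
The left side of \eqref{final} then exceeds $5.36$. This contradiction proves Theorem~\ref{main}.\qed

\section{Proof of Theorem~\ref{squares}}

Keep the definitions of Section~\ref{proof}, but take $q=6n$, so that $T=(4-\frac2{3n})\ell^2$. Let $H$ be the subgroup generated by the prime ideals of norm at most $T$. If $H$ does not contain all squares, then $\Cl/H$ has a character $\chi$ with $\chi^2\ne1$.

In place of the explicit formula for $\chi$, use $\frac23$ times that formula plus $\frac13$ times the formula for $\chi^2$. Give the zeros of these two $L$-functions the same weights $\frac23$ and $\frac13$ in $Z$. This replaces $\re\chi$ by
\[
\theta=\tfrac13\re(2\chi+\chi^2)=\tfrac23\bigl(\re\chi+\tfrac12\bigr)^2-\tfrac12\ge-\tfrac12 ,
\]
which still equals $1$ on ideals of norm at most $T$. Now $1-\theta\le\frac32$ and $\frac32n=q/4$, so \eqref{diff} holds as written. The proofs of \eqref{Tbig}, \eqref{upper} and \eqref{lower} are otherwise unchanged. In place of \eqref{final} we get
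\[
2.06\,n+2P\le\lambda\mu+\frac{\lambda+1}{48}.
\]
For $n=3$ we have $\lambda<5.03$ and $\mu<1.06$, so the right side is less than $5.5$, while $2.06n=6.18$. As before, this excludes all $n\ge3$. For $n=2$ we have $\lambda<4.65$ and $\mu<1.09$, so the right side is less than $5.2$. The estimate in \eqref{small}, now with $\beta=24/23$ and $\eta=1/96$, gives $P>0.72$. The left side then exceeds $5.5$, a contradiction.\qed

\end{document}
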